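\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\bfit{\bfseries\itshape}
\def\Bb{{\mathbf B}}
\def\Cb{{\mathbf C}}
\def\Db{{\mathbf D}}
\def\Gb{{\mathbf G}}
\def\Hb{{\mathbf H}}
\def\Pb{{\mathbf P}}
\def\Qb{{\mathbf Q}}
\def\Tb{{\mathbf T}}
\def\Vb{{\mathbf V}}
\def\Xb{{\mathbf X}}
\def\Yb{{\mathbf Y}}
\def\LC{{\mathcal L}}
\def\Dbar{{\overline{\Db}}}
\def\fin{~${\scriptstyle{\blacksquare}}$}
\newcommand{\fait}[1]{\parbox{0.85\textwidth}{\itshape #1}}

\begin{document}

\title[Irreducibility of Deligne-Lusztig varieties]{A short proof of the
irreducibility criterion for Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bonnaf\'e and Rouquier showed that the Deligne-Lusztig variety of a parabolic
subgroup $\Pb$ of a connected reductive group $\Gb$ is irreducible exactly
when $\Gb$ is the only $F$-stable parabolic subgroup containing $\Pb$.
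We deduce this from Lang's theorem and one dimension count. The argument
treats all parabolic subgroups at once and uses no previously known case of
the criterion.
\end{abstract}

\maketitle

Throughout this note, $\Gb$ is a connected reductive group over
$\overline{\mathbb F}_p$ and $F$ is an endomorphism of $\Gb$ having a power
which is a Frobenius endomorphism. We write $\LC(g)=g^{-1}F(g)$ for the Lang
map. A parabolic subgroup $\Pb$ of $\Gb$ determines the Deligne-Lusztig variety
$$\Xb_\Pb=\{g\Pb\in\Gb/\Pb~|~\LC(g)\in\Pb\cdot F(\Pb)\}.$$
We give a new proof of the main theorem of Bonnaf\'e and Rouquier \cite{BoRo}:

\bigskip

\noindent{\bf Theorem A.}
{\it The variety $\Xb_\Pb$ is irreducible if and only if the only $F$-stable
parabolic subgroup of $\Gb$ containing $\Pb$ is $\Gb$ itself.}

\bigskip

For Borel subgroups, the criterion is due to Lusztig and to Digne and Michel
\cite[Proposition 8.4]{DiMi}, who count points with the help of the Hecke
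algebra. (A published proof by Lusztig, \cite[Lemma 7.14]{Lu3}, is known to us
only through its citation in \cite{Go}.) Bonnaf\'e and Rouquier pass from
$\Pb$ to a Borel subgroup and then, through smooth compactifications, to a
Coxeter element, where they invoke \cite[Proposition 4.8]{Lu1}; see also
\cite{Wa}. The shortest self-contained proof we know of is that of G\"ortz
\cite{Go}, written for Borel subgroups and Frobenius endomorphisms. It uses
the normality of Schubert varieties, an analysis of how Deligne-Lusztig curves
meet Schubert cells, and an induction on the Bruhat order.

The proof below needs none of these tools, and the Weyl group plays no part in
it beyond the finiteness of $\Pb\backslash\Gb/\Pb$. We take two components
$\Cb$, $\Cb'$ of $\LC^{-1}(\Pb)$ and study the map $(a,b)\mapsto a^{-1}b$ on
$\Cb\times\Cb'$. This map, and the idea of cutting its source according to
double cosets, come from Deligne and Lusztig's proof of the orthogonality
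relations \cite[\S 6]{DeLu}; Lusztig \cite[\S 3]{Lu2} also counts points on
the quotient by $\Gb^F$ of a product of two Deligne-Lusztig varieties. What we
add is the observation that, for dimension reasons, the closure of
$\Cb^{-1}\Cb'$ is stable under both $\Pb$ and $F$. Under the hypothesis of the
theorem it is therefore all of $\Gb$, and this forces $\Cb=\Cb'$.

\smallskip

The criterion is often quoted in a second form, also from \cite{BoRo}. Fix an
$F$-stable Borel subgroup $\Bb$ and an $F$-stable maximal torus
$\Tb\subset\Bb$, and let $(W,S)$ be the resulting Coxeter system. For
$I\subset S$ and $w\in W$, put $W_I=\langle I\rangle$, $\Pb_I=\Bb W_I\Bb$ and
$$\Xb_I(w)=\{g\Pb_I\in\Gb/\Pb_I~|~\LC(g)\in\Pb_I w\Pb_{F(I)}\}.$$

\medskip

\noindent{\bf Theorem A'.}
{\it The variety $\Xb_I(w)$ is irreducible if and only if $S$ is the only
$F$-stable subset $J$ of $S$ such that $W_Iw\subset W_J$.}

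\bigskip

\noindent{\sc Remark - }
Theorem A' follows from Theorem A by the usual translation. By Lang's theorem,
some $h\in\Gb$ is such that $\LC(h)$ represents $w$. Put $\Pb=h\Pb_Ih^{-1}$.
Since $\LC(gh)=h^{-1}\LC(g)F(h)$, the map $g\Pb\mapsto gh\Pb_I$ is an
isomorphism $\Xb_\Pb\to\Xb_I(w)$. The parabolic subgroups containing $\Pb$ are
the $h\Pb_Jh^{-1}$ with $I\subset J\subset S$. Such a subgroup is $F$-stable
exactly when $w\Pb_{F(J)}w^{-1}=\Pb_J$, that is, when $F(J)=J$ and $w\in W_J$.

\bigskip

We now prove Theorem A, using the following standard facts.
\begin{itemize}
\item The map $F$ is a homeomorphism, because one of its powers is.

\item (Lang-Steinberg) We have $\LC(\Hb)=\Hb$ for every $F$-stable closed
connected subgroup $\Hb$ of $\Gb$. The map $\LC:\Gb\to\Gb$ is finite and
\'etale, and its fibres are the cosets $\Gb^Fg$. See \cite[Theorem 10.1]{St}
and \cite[Theorem 7.1]{CaEn}; \'etaleness comes from the nilpotence of $dF$.

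\item A parabolic subgroup has finitely many double cosets in $\Gb$, and the
intersection of two parabolic subgroups is connected
\cite[14.12 and 14.22]{Bo}.
\end{itemize}
Let $\Vb$ be a smooth irreducible closed subvariety of $\Gb$. As
$\LC^{-1}(\Vb)$ is finite and \'etale over $\Vb$, it is smooth and each of its
components maps onto $\Vb$. Any two components thus meet the same
$\Gb^F$-orbit. Hence
\begin{equation}\label{lang}
\fait{the irreducible components of $\LC^{-1}(\Vb)$ are disjoint, have
dimension $\dim\Vb$, and are permuted transitively by $\Gb^F$.}
\end{equation}
This applies in particular to $\Yb=\LC^{-1}(\Pb)$. Moreover,
\begin{equation}\label{image}
\fait{$\Xb_\Pb$ is the image of $\Yb$ in $\Gb/\Pb$.}
\end{equation}
Indeed, this image is contained in $\Xb_\Pb$, and if $\LC(g)=xF(y)$ with
$x,y\in\Pb$, then $\LC(gy^{-1})=yx\in\Pb$.

\bigskip

\noindent{\bfit First step: necessity of the condition.}
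As in \cite{BoRo}, we project to $\Gb/\Qb$, where $\Qb\neq\Gb$ is an
$F$-stable parabolic subgroup containing $\Pb$. Lang's theorem in $\Qb$ gives
$\Gb^F\subset\Yb\subset\LC^{-1}(\Qb)=\Gb^F\Qb$. By \eqref{image}, the image of
$\Xb_\Pb$ in $\Gb/\Qb$ is the finite set $\Gb^F\Qb/\Qb$. So $\Xb_\Pb$ is
reducible provided that $\Gb^F\not\subset\Qb$.

To check this, let $\Qb v\Qb$ be the unique dense double coset. It is
$F$-stable and disjoint from $\Qb$. By Lang's theorem in $\Qb$, we can write
$F(v)=F(x)^{-1}x\cdot v\cdot yF(y)^{-1}$ with $x,y\in\Qb$. Then $xvy$ lies in
$\Gb^F$ and not in $\Qb$.

\bigskip

\noindent{\bfit Second step: the fibres of $(a,b)\mapsto a^{-1}b$.}
Let $\Gb^F$ act diagonally on $\Yb\times\Yb$ by left translation, and consider
$$\mu:\Yb\times\Yb\longrightarrow\Gb,\qquad(a,b)\longmapsto a^{-1}b.$$
For every $g$ in the image of $\mu$, we claim that
\begin{equation}\label{fibre}
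\fait{$F(g)\in\Pb g\Pb$, the fibre $\mu^{-1}(g)$ has dimension
$2\dim\Pb-\dim\Pb g\Pb$, and $\Gb^F$ is transitive on the irreducible
components of this fibre.}
\end{equation}

\noindent{\it Proof of \eqref{fibre} -}
Since $\LC(ag)=g^{-1}\LC(a)F(g)$, the map $a\mapsto(a,ag)$ identifies
$\LC^{-1}(\Vb)$ with $\mu^{-1}(g)$, compatibly with $\Gb^F$, where
$$\Vb=\Pb\cap g\Pb F(g)^{-1}.$$
By assumption $\Vb$ is non-empty, which means that $F(g)\in\Pb g\Pb$. For any
$x\in\Vb$, we have $\Vb=(\Pb\cap g\Pb g^{-1})x$. So $\Vb$ is a coset of a
closed connected subgroup, and \eqref{lang} applies to it. Finally,
$\Pb\cap g\Pb g^{-1}$ is isomorphic to the stabilizer of $g$ in
$\Pb\times\Pb$, so $\dim\Vb=2\dim\Pb-\dim\Pb g\Pb$.\fin

\bigskip

\noindent{\bfit Third step: density.}
Suppose henceforth that $\Gb$ is the only $F$-stable parabolic subgroup
containing $\Pb$. We show that
\begin{equation}\label{dense}
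\fait{$\Cb^{-1}\Cb'$ is dense in $\Gb$ for any irreducible components $\Cb$,
$\Cb'$ of $\Yb$.}
\end{equation}

\noindent{\it Proof of \eqref{dense} -}
The double cosets of $\Pb$ are irreducible, locally closed and finite in
number. For one of them, say $\Db$, the set
$\Omega=(\Cb\times\Cb')\cap\mu^{-1}(\Db)$ is therefore dense and open in
$\Cb\times\Cb'$. It has dimension $2\dim\Pb$ by \eqref{lang}, while the fibres
of $\mu:\Omega\to\Db$ have dimension at most $2\dim\Pb-\dim\Db$ by
\eqref{fibre}. Hence $\mu(\Omega)$ is dense in $\Db$.

By \eqref{fibre} again, $F$ maps $\mu(\Omega)$ into $\Db$. Thus
$F(\Dbar)\subset\Dbar$, and equality holds because $F(\Dbar)$ is closed of the
same dimension as $\Dbar$. It follows that the closed subgroup
$\{x\in\Gb~|~x\Dbar=\Dbar\}$ is $F$-stable. It contains $\Pb$, so it is
parabolic, so it is $\Gb$. Therefore $\Dbar=\Gb$, and
$\mu(\Omega)\subset\Cb^{-1}\Cb'$ is dense in $\Gb$.\fin

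\bigskip

\noindent{\bfit Last step: comparison of two components.}
Let $\Cb$ and $\Cb'$ be irreducible components of $\Yb$. The constructible
sets $\Cb^{-1}\Cb$ and $\Cb^{-1}\Cb'$ are dense in $\Gb$ by \eqref{dense}, so
they have a common point $g$. The fibre $\mu^{-1}(g)$ then meets both
$\Cb\times\Cb$ and $\Cb\times\Cb'$. These are connected components of
$\Yb\times\Yb$ by \eqref{lang}, so each of them contains an irreducible
component of the fibre. By \eqref{fibre}, some $\gamma\in\Gb^F$ carries the
first of these components of the fibre to the second. Hence
$$\gamma\Cb\times\gamma\Cb=\Cb\times\Cb',$$
and $\Cb=\gamma\Cb=\Cb'$. So $\Yb$ is irreducible, and by \eqref{image} so is
$\Xb_\Pb$. This proves Theorem A.\fin

\bigskip

\end{document}
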